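\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mor}{\mathsf{M}_{\mathrm{FG}}^{\mathrm{or}}}
\newcommand{\Mcl}{\mathsf{M}_{\mathrm{FG}}^{\heartsuit}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\map}{map}
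\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Affineness in complex-periodic geometry\\ via the Tate diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balderrama--Davies--Linskens that a complex-periodic stack of bounded height is $0$-affine if it is quasi-affine, or just universally $0$-affine, over the moduli stack of oriented formal groups. Earlier proofs depend on the work of Hopkins--Ravenel on the smash product theorem, and through it on the nilpotence theorem. We use neither. The theorem follows in a few lines from the $\MU$-nilpotence of the ring of global sections. We prove this nilpotence directly, using the fact that the Tate-valued Frobenius of a ring with a cyclic group action is invariant under that action.
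\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A spectral stack $\X$ has a category of quasi-coherent sheaves and an $\E_\infty$ ring of global functions. It is called \emph{$0$-affine} if the ring determines the category, in the sense that
\[\Gamma\colon \QCoh(\X)\longrightarrow \Mod_{\Gamma(\OO_\X)}\]
is an equivalence. Mathew--Meier \cite{MM15} discovered that many stacks in chromatic homotopy theory have this property, among them the derived moduli stack of elliptic curves. Balderrama--Davies--Linskens \cite{BDL25} extended their theorem to fpqc stacks and removed its flatness and Noetherian hypotheses.

In both papers the main difficulty is handled by the work of Hopkins and Ravenel on the smash product theorem \cite[Ch.8]{Rav92}. Mathew--Meier adapt that argument, while \cite{BDL25} quotes a version which is uniform in the prime \cite[Lm.A.4.6]{Bal24}. The Hopkins--Ravenel argument needs Smith's finite complexes, which are cut out by idempotents in group rings of symmetric groups. It also needs the thick subcategory theorem \cite{HS98}, and hence the nilpotence theorem \cite{DHS88}. The purpose of this article is to show that all of this can be replaced by a brief argument with the Tate diagonal.

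\subsection{Main results}

We use the fpqc stacks on $\E_\infty$ rings defined in \cite[\S3.1]{BDL25}. Every such stack is a small colimit of affines, colimits are universal, and $\QCoh$ is the extension of $\Spec A\mapsto \Mod_A$ which takes colimits to limits.

A stack $\X$ is \emph{complex-periodic} if $A$ is complex-orientable and weakly $2$-periodic for every $\Spec A\to\X$. It has \emph{height $\leq h$} if moreover $(p,v_1,\dots,v_h)$ is the unit ideal of $\pi_*A$ for every such $A$ and every prime $p$. It has \emph{bounded height} if this holds for some $h$. The moduli stack $\Mor$ of oriented formal groups is the subobject of the terminal stack whose points are the complex-periodic rings \cite[Prs.4.3.21, 4.3.23]{Ell2}, so fiber products over $\Mor$ are just products. A map of stacks is \emph{quasi-affine} if its base change to any affine is a quasi-compact open in an affine. It is \emph{universally $0$-affine} if all these base changes are $0$-affine and their rings of global sections are compatible with further affine base change.

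\begin{theoremalph}[$0$-affineness]\label{thA}
Suppose that $\X$ is a complex-periodic stack of bounded height, and that $\X\to\Mor$ is quasi-affine or universally $0$-affine. Then $\X$ is $0$-affine. In fact, $\X\to\Spec\Sph$ is universally $0$-affine.
\end{theoremalph}

This is \cite[Th.A]{BDL25} together with its strengthening in \cite[\S4.4]{BDL25}. We deduce it from a statement about a single map of spectra. Write $J$ for the fiber of the unit $\Sph\to\MU$.

\begin{theoremalph}[Nilpotence]\label{thB}
For each $h\geq0$ there is an integer $N$ such that the composite
\[J^{\otimes N}\longrightarrow\Sph\longrightarrow\Gamma(\OO_\X)\]
is null for every complex-periodic stack $\X$ of height $\leq h$.
\end{theoremalph}

Th.\ref{thB} is a form of the Hopkins--Ravenel theorem, so what is new here is its proof. The inputs are Quillen's theorem, the classical structure and cohomological dimension of the Morava stabilizer group, the rigidity of \'etale extensions, and the Tate diagonal. None of them depends on the nilpotence theorem. We also have no need for Lubin--Tate spectra or the Goerss--Hopkins--Miller theorem, nor for the theory of descent stacks and locally descendable morphisms developed in \cite{BDL25}. The following example contains the main idea.

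\begin{example}
Let $g$ be complex conjugation on $\KU$. The Tate diagonal gives a ring map $\varphi\colon\KU\to\KU^{tC_2}$ with $\varphi g\simeq\varphi$; see Lm.\ref{frobenius}. The usual coordinate $x\in\KU^0(\CP^\infty)$ satisfies $gx=-x+x^2-\cdots$. Comparing coefficients of $\varphi(x)^2$ in $\varphi(gx)=\varphi(x)$ gives $1=0$. Hence $\KU^{tC_2}=0$.
\end{example}

\subsection{A proof of Th.\ref{thA}}\label{ssec:proofA}

Let $\MP\simeq\bigoplus_{k\in\mathbf{Z}}\Sigma^{2k}\MU$ be periodic complex cobordism, with its Thom $\E_\infty$ structure.

\begin{proof}[Proof of Th.\ref{thA}, given Th.\ref{thB}]
Writing $\X$ as a colimit of affines shows that
\begin{equation}\label{eq:product}
\QCoh(\X\times\Spec A)\simeq\Mod_A(\QCoh(\X))
\end{equation}
for every $\E_\infty$ ring $A$. Let $q\colon\X'=\X\times\Spec\MP\to\X$ be the projection, so that $q_*q^*\calF\simeq\MP\otimes\calF$.

The stack $\X'$ is the base change of $\X\to\Mor$ to $\Spec\MP$, and we claim that $\Gamma(\X',-)$ is cocontinuous and conservative. In the universally $0$-affine case this holds by definition. In the quasi-affine case, $\X'$ is a finite union of principal opens $D(f_i)$ of an affine. Then $\Gamma(\X',-)$ is a finite limit of the cocontinuous functors of sections over their intersections, and inverting $f_i$ in it recovers the sections over $D(f_i)$. This proves the claim.

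\paragraph{Cocontinuity of $\Gamma$:} By Th.\ref{thB} and adjunction, $J^{\otimes N}\otimes\OO_\X\to\OO_\X$ is null. So each $\calF\in\QCoh(\X)$ is naturally a retract of $(\Sph/J^{\otimes N})\otimes\calF$. The spectrum $\Sph/J^{\otimes N}$ has a finite filtration with quotients $\MU\otimes J^{\otimes i}$, and $\MU$ is a retract of $\MP$. Therefore
\begin{equation}\label{eq:thick}
\id_{\QCoh(\X)}\ \text{ lies in the thick subcategory generated by the functors }\ \MP\otimes J^{\otimes i}\otimes(-).
\end{equation}
Each functor $\Gamma(\X,\MP\otimes J^{\otimes i}\otimes-)\simeq\Gamma(\X',q^*(J^{\otimes i}\otimes-))$ is cocontinuous, and hence so is $\Gamma(\X,-)$.

\paragraph{Conservativity of $\Gamma$:} If $\Gamma(\X,\calF)=0$, then cocontinuity gives $\Gamma(\X',q^*\calF)\simeq\MP\otimes\Gamma(\X,\calF)=0$. Thus $q^*\calF=0$, so $\MP\otimes\calF=0$, and $\calF=0$ by \eqref{eq:thick}.

\medskip
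The unit $\OO_\X$ is therefore a compact generator, and $\QCoh(\X)\simeq\Mod_{\Gamma(\OO_\X)}$ as symmetric monoidal categories by \cite[Pr.7.1.2.7]{HA}. Now \eqref{eq:product} identifies $\QCoh(\X\times\Spec A)$ with $\Mod_{A\otimes\Gamma(\OO_\X)}$ naturally in $A$, which is universal $0$-affineness.
\end{proof}

\subsection{Outline}

The rest of the article proves Th.\ref{thB}.

\paragraph{(\S\ref{sec:nil})} We collect general lemmas on nilpotence and the Tate construction. The language of nilpotence and exponents comes from Bousfield \cite{Bou79} and Mathew \cite{Mat18}. Its use to control global sections, as in \S\ref{ssec:proofA}, goes back to \cite{MM15}. The properties of the Tate diagonal that we need are taken from Nikolaus--Scholze \cite{NS18}.

\paragraph{(\S\ref{sec:single})} We work at one prime and one height, and attach a ring $B_H$ to each open subgroup $H$ of the Morava stabilizer group. These rings are modeled on the homotopy fixed point spectra of Devinatz--Hopkins \cite{DH04}, but we construct them by hand. If $H$ has no $p$-torsion, then $B_H$ is nilpotent for cohomological reasons, as in the work of Morava \cite{Mor85} and Hopkins--Ravenel. The new step is to enlarge $H$ one prime index at a time, by showing that a Tate construction vanishes (Lm.\ref{free} and Pr.\ref{step}). Our use of tensor powers for this imitates Serre's argument on cohomological dimension \cite{Ser65}. Norms were used to prove vanishing of geometric fixed points by Hill--Hopkins--Ravenel \cite{HHR16}. Tate vanishing for finite subgroups of the stabilizer group is a known consequence of the Hopkins--Ravenel theorem, and Heard \cite{Hea15} computed it directly at height $p-1$. We argue in the opposite direction, from Tate vanishing to nilpotence.

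\paragraph{(\S\ref{sec:bounded})} An induction on the height assembles all primes and finishes the proof.

\section{Nilpotence and the Tate construction}\label{sec:nil}

Throughout, \emph{ring spectrum} means $\E_\infty$ ring, and $[m]=\{0,\dots,m\}$.

\subsection{Exponents}

\begin{mydef}
A spectrum $Y$ has \emph{exponent $\leq N$} if $J^{\otimes N}\otimes Y\to Y$ is null. It is \emph{nilpotent} if this holds for some $N$.
\end{mydef}

\begin{lemma}\label{exponents}
\begin{enumerate}
\item Every $\MU$-module has exponent $\leq1$.
\item Spectra of exponent $\leq N$ are closed under shifts, retracts and products. If $Y'\to Y\to Y''$ is a cofiber sequence whose outer terms have exponents $\leq a$ and $\leq b$, then $Y$ has exponent $\leq a+b$.
\item A ring spectrum $R$ has exponent $\leq N$ if and only if $J^{\otimes N}\to\Sph\to R$ is null. In that case every $R$-module has exponent $\leq N$.
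\item The nilpotent spectra form the thick subcategory generated by the spectra $\MP\otimes Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $Y\to\MU\otimes Y$ has a retraction.

(2) The first sentence is clear. For the second, $J^{\otimes b}\otimes Y\to Y$ lifts to $Y'$, so $J^{\otimes(a+b)}\otimes Y\to Y$ factors through $J^{\otimes a}\otimes Y'\to Y'$.

(3) The map $J^{\otimes N}\to R$ factors through $J^{\otimes N}\otimes R\to R$. Conversely, for an $R$-module $Y$, the map $J^{\otimes N}\otimes Y\to Y$ is the composite $J^{\otimes N}\otimes Y\to R\otimes Y\to Y$.

(4) One inclusion follows from (1) and (2). For the other, a spectrum $Y$ of exponent $\leq N$ is a retract of $(\Sph/J^{\otimes N})\otimes Y$, which we filter as in \S\ref{ssec:proofA}.
\end{proof}

Say that a cochain complex has \emph{dimension $\leq d$} if its cohomology vanishes in degrees $>d$. We will use the following observation twice.
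\begin{equation}\label{eq:approx}
\parbox{0.85\textwidth}{If $\cdots\to K_2\to K_1\to K_0=0$ is a tower of surjections of cochain complexes whose kernels have dimension $\leq d$, then $\lim K_j$ has dimension $\leq d$.}
\end{equation}
Indeed, each $K_j$ has dimension $\leq d$ and the transition maps are surjective on $H^d$, so this follows from the Milnor sequence.

\begin{lemma}\label{vanishingline}
Let $Y^\bullet$ be a cosimplicial ring spectrum such that each $Y^m$ has even homotopy groups and admits an $\MU$-module structure. If $\pi_tY^\bullet$ has dimension $\leq d$ for all $t$, then $\Tot Y^\bullet$ has exponent $\leq d+1$.
\end{lemma}

\begin{proof}
The spectrum $W=J^{\otimes(d+1)}$ is bounded below and has a cell structure with all cells of the same parity. Its skeleta therefore present $\pi_t\map(W,Y^\bullet)$ as the limit of a tower of surjections whose kernels are products of complexes $\pi_{t'}Y^\bullet$. By \eqref{eq:approx}, the Bousfield--Kan spectral sequence of $\map(W,Y^\bullet)$ has $E_2^{s,t}=0$ for $s>d$. It thus converges completely \cite[IX.5.4]{BK72}, and
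\[[W,\Tot Y^\bullet]\longrightarrow[W,\Tot_dY^\bullet]\]
is injective. The $d+1$ layers of $\Tot_dY^\bullet$ are shifts of retracts of $Y^0,\dots,Y^d$, so $\Tot_dY^\bullet$ has exponent $\leq d+1$. Hence $W\to\Sph\to\Tot Y^\bullet$ is null.
\end{proof}

\subsection{The Tate construction}

Let $C$ be a cyclic group of prime order, and let $\Sp^{BC}$ be the category of spectra with a $C$-action. The Tate construction $(-)^{tC}$ is exact, is lax symmetric monoidal, and kills induced objects \cite[\S I.3]{NS18}. We let $C$ act on $Y^{\otimes C}$ by translating the factors. For a ring spectrum $R$, this is the $C$-object of $\E_\infty$ rings induced from $R$. So if $C$ acts on $R$, there is an equivariant counit $R^{\otimes C}\to R$.

\begin{lemma}\label{frobenius}
If $C$ acts on a ring spectrum $R$, then there is a ring map $\varphi\colon R\to R^{tC}$ such that $\varphi g\simeq\varphi$ for all $g\in C$.
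\end{lemma}

\begin{proof}
The Tate diagonal $Y\to(Y^{\otimes C})^{tC}$ is a lax symmetric monoidal natural transformation \cite[Pr.III.3.1]{NS18}. Composing it with the counit defines a ring map
\[\varphi\colon R\longrightarrow(R^{\otimes C})^{tC}\longrightarrow R^{tC}\]
which is natural for equivariant ring maps. As $C$ is abelian, $g\colon R\to R$ is such a map, so $\varphi g\simeq g^{tC}\varphi$.

It remains to see that $g^{tC}\simeq\id$. The Tate construction is functorial for equivalences of pairs consisting of a groupoid and a local system on it. The central element $g$ defines a self-homotopy of $\id_{BC}$, and this connects the automorphism $(\id,g)$ of the pair $(BC,R)$ to the identity.
\end{proof}

\begin{lemma}\label{powers}
Let $\Theta\colon\Sp^{BC}\to\Sp$ be an exact lax symmetric monoidal functor which kills induced objects. If $\Theta(\MP^{\otimes C})=0$, then $\Theta(Y^{\otimes C})=0$ for every nilpotent spectrum $Y$.
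\end{lemma}

\begin{proof}
A cofiber sequence $Y'\to Y\to Y''$ gives a finite equivariant filtration of $Y^{\otimes C}$, with first quotient $(Y')^{\otimes C}$ and last quotient $(Y'')^{\otimes C}$. The other quotients are induced, since $C$ acts freely on its nonempty proper subsets. So $Y\mapsto\Theta(Y^{\otimes C})$ is exact, as in \cite[Pr.III.1.1]{NS18}. It sends $\MP\otimes Y$ to a module over the zero ring $\Theta(\MP^{\otimes C})$. Now apply Lm.\ref{exponents}(4).
\end{proof}

The last lemma is standard; compare \cite[\S4]{Mat18}.

\begin{lemma}\label{fixedpoints}
If $C$ acts on a nilpotent ring spectrum $B$ and $B^{tC}=0$, then $B^{hC}$ is nilpotent.
\end{lemma}

\begin{proof}
The norm $B_{hC}\to B^{hC}$ is an equivalence of $B^{hC}$-modules. The skeleta of $EC$ present its source as a sequential colimit of $B^{hC}$-modules, each built from finitely many shifts of $B$. Since $B^{hC}$ is compact as a module over itself, it is a retract of one of them.
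\end{proof}

\section{Nilpotence at a single height}\label{sec:single}

Fix a prime $p$ and a height $n\geq1$. Let $v_i\in\pi_*\MU$ be the coefficient of $x^{p^i}$ in the $p$-series, and let $I_n=(p,v_1,\dots,v_{n-1})$. For an $\MU$-module $M$, write $M/I_n$ for the iterated cofiber of these $n$ elements. In a periodic ring we also regard $I_n$ as an ideal of $\pi_0$. Recall that this ideal does not depend on the choice of coordinate.

Let $L=L_{p,n}$ be Bousfield localization of spectra at $Z=v_n^{-1}\MU/I_n$, viewed as an exact lax symmetric monoidal functor $\Sp\to\Sp$. This is $K(n)$-localization, although we will not use that fact. The goal of this section is the following.

\begin{theorem}\label{local}
The ring spectrum $\Tot L(\MP^{\otimes[\bullet]})$ is nilpotent. If $p>n+1$, then it has exponent $\leq n^2+1$.
\end{theorem}

\subsection{Finite covers}

We start with a well-known formula; compare \cite{GM95}.

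\begin{lemma}\label{localization}
For an $\MU$-module $M$, we have $LM\simeq(v_n^{-1}M)^\wedge_{I_n}$.
\end{lemma}

\begin{proof}
The right side is the localization of $M$ with respect to $Z\otimes_\MU(-)$ in $\Mod_\MU$. It is $Z$-local as a spectrum, because $\MU\otimes(-)$ takes $Z$-acyclic spectra to acyclic modules. So it suffices to show that $Z\otimes_\MU K=0$ implies $Z\otimes K=0$ for an $\MU$-module $K$.

The two units of $\MU\otimes\MU$ give two ways to form $v_n^{-1}(\MU\otimes K)/I_n$, with results $Z\otimes K$ and $\MU\otimes(Z\otimes_\MU K)$. They define the same ideal $I_n$, and the same element $v_n$ modulo $I_n$. A module on whose homotopy an element acts nilpotently vanishes if and only if the cofiber of that element does. So each result vanishes if and only if we get zero by coning off both sequences of generators and then inverting either $v_n$.
\end{proof}

For a nonempty finite set $T$, put $P(T)=L(\MP^{\otimes T})$. The sequence $p,v_1,\dots,v_{n-1}$ is regular on $\pi_*\MP^{\otimes T}$, so $P(T)$ is even periodic with
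\[\pi_*P(T)=(v_n^{-1}\pi_*\MP^{\otimes T})^\wedge_{I_n}.\]
By Quillen's theorem \cite{Qui69}, $\Spec\pi_0\MP^{\otimes T}$ is the $T$-fold fiber power of the affine faithfully flat cover $\Spec\pi_0\MP\to\Mcl$ of the classical moduli stack of formal groups. This is natural in $T$, with the map to $\Mcl$ classifying $\Spf(\MP^{\otimes T})^0(\CP^\infty)$. Hence $\Spec\pi_0P(T)/I_n$ is the $T$-fold fiber power of an affine faithfully flat cover of $\M_n$, the stack of formal groups of height exactly $n$ over $\F_p$-algebras.

We use two classical facts.
\begin{enumerate}
\item[(I)] The Honda formal group defines a torsor $\Spec\F_{p^n}\to\M_n$ for the profinite group $\G=\OO_D^\times\rtimes\Gal(\F_{p^n}/\F_p)$, where $D$ is the central division algebra over $\Q_p$ of invariant $1/n$; see \cite{Mor85} or \cite[\S5]{Goe08}.
\item[(II)] A compact $p$-adic Lie group of dimension $d$ without elements of order $p$ has $p$-cohomological dimension $d$; see \cite{Laz65,Ser65}.
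\end{enumerate}
For an open subgroup $H\subseteq\G$, fact (I) gives a finite \'etale cover $\M_H=(\Spec\F_{p^n})/H$ of $\M_n$. We call a lift of a formal group to $\M_H$ a \emph{level structure}.

Reduction modulo $I_n$ is an equivalence on finite \'etale algebras over the complete ring $\pi_0P(T)$ \cite[Tags 0ALJ, 09ZS]{Stacks}. \'Etale $\pi_0A$-algebras lift uniquely to \'etale algebras over a ring spectrum $A$, and $A$-algebra maps out of these lifts are determined on $\pi_0$ \cite[Th.7.5.0.6, Cor.7.5.4.6]{HA}. The following construction is therefore functorial both in $T$ and in the cover $\M_H\to\M_n$.

\begin{mydef}
Let $P_H(T)$ be the finite \'etale $P(T)$-algebra with
\[\Spec\pi_0P_H(T)/I_n=(\Spec\pi_0P(T)/I_n)\times_{\M_n}\M_H.\]
Write $P_H^\bullet=P_H([\bullet])$ and $B_H=\Tot P_H^\bullet$.
\end{mydef}

Thus $B_\G$ is the ring in Th.\ref{local}. As $P_H(T)$ is a finitely generated projective $P(T)$-module, it is $L$-local and even periodic, and its homotopy groups are $I_n$-adically complete. The natural map
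\begin{equation}\label{eq:basechange}
L(\MP^{\otimes T}\otimes P_H(T'))\longrightarrow P_H(T\sqcup T')
\end{equation}
is an equivalence, since both sides are the base change of $P_H(T')$ along $P(T')\to P(T\sqcup T')$.

If $H'\subseteq H$ is open and normal, then $\M_{H'}\to\M_H$ is an $H/H'$-torsor, so $H/H'$ acts on $P_{H'}(T)$ by deck transformations. On homotopy groups $P_H(T)\to P_{H'}(T)$ is a Galois extension, so the homotopy fixed point spectral sequence collapses to give $P_H(T)\simeq P_{H'}(T)^{h(H/H')}$. Totalizing, we find
\begin{equation}\label{eq:galois}
B_H\simeq B_{H'}^{h(H/H')}.
\end{equation}

\subsection{Subgroups without $p$-torsion}

\begin{prop}\label{base}
If $H$ has no elements of order $p$, then $B_H$ has exponent $\leq n^2+1$.
\end{prop}

\begin{proof}
By Lm.\ref{vanishingline} and \eqref{eq:approx}, it suffices to show that each complex
\[I_n^j\pi_{2t}P_H^\bullet\,/\,I_n^{j+1}\pi_{2t}P_H^\bullet\]
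has dimension $\leq n^2$. Let $\mathcal{I}$ be the ideal sheaf on $\Mcl$ defined by $I_n$, and let $\omega$ be the sheaf of invariant differentials. By flatness, our complex is the \v{C}ech complex of the pullback of $\omega^{t}\otimes\mathcal{I}^j/\mathcal{I}^{j+1}$ to $\M_H$, taken for the affine faithfully flat cover $\Spec\pi_0P_H^0/I_n\to\M_H$. Any other such cover gives the same cohomology. The cover $\Spec\F_{p^n}\to\M_H$ gives the continuous cohomology of $H$ with coefficients in a discrete $\F_p$-module. As $H$ has dimension $n^2$, this vanishes above degree $n^2$ by (II).
\end{proof}

\subsection{Extensions of prime degree}

Let $H'\subseteq H$ be open subgroups of $\G$, with $H'$ normal of prime index in $H$, and put $C=H/H'$.

\begin{lemma}\label{free}
Let $C$ act on $R=P_{H'}(C)$ diagonally, by translation of the indexing set and by deck transformations. Then $R^{tC}=0$.
\end{lemma}

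\begin{proof}
Let $g$ generate $C$. It acts on $\pi_0R$ and on the formal group $\Spf R^0(\CP^\infty)$. Modulo $I_n$, this formal group has a tautological level structure $\lambda$, a lift to $\M_{H'}$. Translation of the indexing set preserves $\lambda$ by the construction of $P_{H'}$. So the diagonal action of $g$ moves $\lambda$ by a nontrivial deck transformation.

Take $\varphi\colon R\to R^{tC}$ as in Lm.\ref{frobenius}, and let $\mathfrak{a}$ be the kernel of $\pi_0\varphi$. Choose a coordinate $x$, so that $R^0(\CP^\infty)=\pi_0R[[x]]$. Then $\varphi(x)$ is a coordinate for $R^{tC}$, so the kernel of $\varphi$ on $R^0(\CP^\infty)$ is $\mathfrak{a}[[x]]$. Since $\varphi g\simeq\varphi$, the element $g$ acts as the identity on $(\pi_0R/\mathfrak{a})[[x]]$.

Over the ring $\pi_0R/(\mathfrak{a}+I_n)$, then, $g$ acts trivially on both the base and the formal group. So over this ring $\lambda$ is fixed by a nontrivial deck transformation. As $\M_{H'}\to\M_H$ is a $C$-torsor, the ring must be zero. By completeness $I_n$ lies in the Jacobson radical of $\pi_0R$, so $\mathfrak{a}$ is the unit ideal. Hence $1=0$ in $\pi_0R^{tC}$.
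\end{proof}

\begin{prop}\label{step}
If $B_{H'}$ is nilpotent, then so is $B_H$.
\end{prop}

\begin{proof}
Write $B=B_{H'}$. By \eqref{eq:galois} and Lm.\ref{fixedpoints}, it suffices to show that $B^{tC}=0$. Consider the functor
\[\Theta\colon\Sp^{BC}\to\Sp,\qquad\Theta(Y)=\bigl(\Tot L(Y\otimes P_{H'}^\bullet)\bigr)^{tC},\]
where $C$ acts diagonally. It is exact and lax symmetric monoidal. It kills induced objects, because tensoring with $P^\bullet_{H'}$, localizing and totalizing all preserve them. By \eqref{eq:basechange},
\[\Theta(\MP^{\otimes C})\simeq\bigl(\Tot P_{H'}(C\sqcup[\bullet])\bigr)^{tC}.\]
The inclusions $C\subseteq C\sqcup[m]$ make this an algebra over $P_{H'}(C)^{tC}$, which is zero by Lm.\ref{free}. As $B$ is nilpotent, Lm.\ref{powers} now gives $\Theta(B^{\otimes C})=0$.

The counit $B^{\otimes C}\to B$ and the projection $B\to P_{H'}^\bullet$ are equivariant ring maps. Together with multiplication they give an equivariant map of cosimplicial rings $L(B^{\otimes C}\otimes P_{H'}^\bullet)\to P_{H'}^\bullet$, and so a ring map $0=\Theta(B^{\otimes C})\to B^{tC}$. Hence $B^{tC}=0$.
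\end{proof}

\begin{proof}[Proof of Th.\ref{local}]
An element of order $p$ in $\OO_D^\times$ generates a subfield of $D$ of degree $p-1$, so $p-1$ divides $n$. The Galois group has order $n$. Thus if $p>n+1$, then $\G$ has no elements of order $p$, and Pr.\ref{base} applies with $H=\G$.

For any $p$, the subgroup $U=1+p^2\OO_D$ is open and normal in $\G$, and the logarithm shows that it is torsion-free. So $B_U$ is nilpotent by Pr.\ref{base}. The finite group $\G/U$ is solvable, since $\OO_D^\times$ is an extension of the cyclic group $\F_{p^n}^\times$ by a pro-$p$ group and the Galois group is cyclic. Choose a chain $U=H_0\subseteq\dots\subseteq H_r=\G$ with each term normal of prime index in the next, and apply Pr.\ref{step} at each stage.
\end{proof}

\section{Complex-periodic stacks of bounded height}\label{sec:bounded}

We now let $p$ and $n$ vary, and write $I_{p,n}$ for $I_n$. By Th.\ref{local}, for each $n\geq1$ there is one integer $e_n$ which bounds the exponent of $\Tot L_{p,n}(\MP^{\otimes[\bullet]})$ for all primes $p$. We regard $\MP^{\otimes[m]}$-modules as $\MU$-modules through the first tensor factor.

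\begin{lemma}\label{assemble}
Let $M^\bullet$ be a cosimplicial module over $\MP^{\otimes[\bullet]}$ such that $M^m/I_{p,h+1}=0$ for all $m$ and all primes $p$. Then $\Tot M^\bullet$ has exponent $\leq1+e_1+\dots+e_h$.
\end{lemma}

\begin{proof}
We induct on $h$. If $h=0$, then each $M^m$ is rational. So $\Tot M^\bullet$ is a module over the $\MU$-algebra $\Q$, and has exponent $\leq1$.

For $h\geq1$, form the fiber sequence of $\MP^{\otimes[\bullet]}$-modules
\[K^\bullet\longrightarrow M^\bullet\longrightarrow\prod_pL_{p,h}M^\bullet.\]
Each $\Tot L_{p,h}M^\bullet$ is a module over $\Tot L_{p,h}(\MP^{\otimes[\bullet]})$, so the totalization of the product has exponent $\leq e_h$.

Fix a prime $p$ and reduce the sequence modulo $I_{p,h}$, using Lm.\ref{localization}. The product of the factors at the other primes becomes zero, since $p$ acts invertibly on it. The factor at $p$ becomes $v_h^{-1}M^m/I_{p,h}$, which is $M^m/I_{p,h}$ by hypothesis. Hence $K^m/I_{p,h}=0$ for all $m$ and $p$. The inductive hypothesis applies to $K^\bullet$, and Lm.\ref{exponents}(2) finishes the proof.
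\end{proof}

\begin{proof}[Proof of Th.\ref{thB}]
Write $\X\simeq\colim_i\Spec A_i$ and set
\[M^\bullet=\lim_i\bigl(A_i\otimes\MP^{\otimes[\bullet]}\bigr).\]
Each $A_i$ is complex-periodic, so $\pi_*(A_i\otimes\MP)\cong\pi_*A_i[u^{\pm1},b_1,b_2,\dots]$ and $A_i\to A_i\otimes\MP$ is faithfully flat. By flat descent, $\Tot M^\bullet\simeq\lim_iA_i\simeq\Gamma(\OO_\X)$.

Since $\X$ has height $\leq h$ and the ideals $I_{p,h+1}$ do not depend on the coordinate, they are unit ideals in $\pi_*(A_i\otimes\MP^{\otimes[m]})$. So $(A_i\otimes\MP^{\otimes[m]})/I_{p,h+1}=0$. Cofibers commute with limits, so $M^m/I_{p,h+1}=0$ as well. By Lm.\ref{assemble} and Lm.\ref{exponents}(3), we may take $N=1+e_1+\dots+e_h$.
\end{proof}

\begin{remark}
The argument of \S\ref{ssec:proofA} applies to any stack $\X$ for which $\Gamma(\OO_\X)$ is nilpotent and $\X\times\Spec\MP$ is $0$-affine. If $A$ is a nilpotent ring spectrum and $\X=\Spec A\times\Mor$, then $\Gamma(\OO_\X)$ is an $A$-algebra and $\X\times\Spec\MP\simeq\Spec(A\otimes\MP)$. So the same argument also proves \cite[Th.B]{BDL25}.
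\end{remark}

\end{document}
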